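\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Two-body decay of ultracold excitons in cuprous oxide: the rate of biexciton formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we calculate the rate at which two ultracold paraexcitons in cuprous oxide bind into a biexciton by emitting an acoustic phonon. Hydrodynamic simulations have described this process by an empirical capture coefficient proportional to $1/T$. We find a finite low-temperature limit instead. We give it in closed form for a short-range interaction and prove lower and upper bounds for broad classes of potentials. For binding energies between 0.4 and 14~meV the closed form yields $(1.5\text{--}5)\times10^{-18}$~cm$^3$/ns without a fit to loss data, compared with $(2\text{--}4)\times10^{-18}$~cm$^3$/ns measured in traps. This exceeds the largest loss coefficient for which the simulations reach Bose--Einstein condensation. The $1/T$ coefficient is $10^4$ times larger at 0.3~K, and we show that no short-range mechanism can produce it there. Whether the biexciton is bound is not decided here.
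\end{abstract}

\maketitle

\section{Introduction}

The paraexcitons of cuprous oxide (Cu$_2$O) have been studied for decades as a system for Bose--Einstein condensation (BEC) in a bulk crystal \cite{snoke2014}. Signatures of a condensate have been reported in traps below 1~K \cite{stolz2012,morita2022}. The main obstacle is a loss of excitons that is quadratic in their density. Its origin is still debated.

The traditional explanation is Auger decay. Microscopic calculations of this process \cite{baym1996,semkat2017} give coefficients far below the measured ones. Jang and Wolfe \cite{jang2006,wolfe2014} therefore proposed that two excitons first bind into a biexciton, which decays afterwards. From luminescence data taken at 2~K and above they inferred a capture coefficient proportional to $1/T$.

Semkat \emph{et al.} \cite{semkat2017} inserted both mechanisms into a hydrodynamic model of the trapped gas. A constant coefficient reproduced the experiments reasonably well, and the $1/T$ coefficient did not. They also reported a critical loss coefficient for BEC. Since the capture coefficient was an empirical input, their analysis could not establish what biexciton formation itself predicts.

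Two other studies bear on this question. Yoshioka \emph{et al.} \cite{yoshioka2010} measured a temperature independent loss and interpreted it as inelastic $s$-wave scattering, in line with Wigner's threshold law \cite{wigner1948}. Cam \cite{cam2019} treated a biexciton lying \emph{above} the threshold of two paraexcitons, where it acts as a Feshbach resonance. For a bound biexciton, we are not aware of a quantum mechanical calculation of the capture in the ultracold regime.

The present analysis supplies this calculation and extends Ref.~\cite{semkat2017} in three respects. First, we derive the capture coefficient in closed form, Eq.~(\ref{eq:zr}). It has the measured order of magnitude. Second, we bound it from below and from above without knowing the shape of the exciton-exciton potential, Eqs.~(\ref{eq:floor}) and (\ref{eq:ceiling}). Third, we bound the loss due to any short-range mechanism at finite temperature, Eq.~(\ref{eq:unit}), which excludes the $1/T$ coefficient at the temperatures of the trap experiments.

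The use of asymptotic wave functions for a capture process goes back to the theory of the deuteron \cite{bethe1950}. The zero-range description of a biexciton is also well known \cite{gogolin1973}.

\section{Experimental Background}

We consider paraexcitons in a stress induced trap at temperatures below 1~K and take the material parameters from Ref.~\cite{semkat2017}. The exciton mass is $m=2.6\,m_0$, the Bohr radius $a_X=0.7$~nm, and the crystal density $\varrho=6.11\times10^3$~kg/m$^3$. Longitudinal acoustic (LA) phonons have the velocity $v=4.5$~km/s and the deformation potential $D=1.68$~eV. Under stress one transversal (TA) branch couples as well, with $v=1.3$~km/s and $D=0.235$~eV for a trap depth of about 2~meV. The lowest optical phonon retained in that model lies at 18.9~meV.

All two-body coefficients will be normalised such that a non-condensed gas of density $n$ undergoes $Cn^2$ events per volume and time. Each event removes two excitons. In this normalisation the trap experiments give
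\begin{equation}\label{eq:exp}
A_\mathrm{PP}=2\times10^{-18}\ \mathrm{cm^3/ns}
\end{equation}
\cite{stolz2012}, and twice this value at higher stress \cite{schwartz2012}. The capture coefficient of Ref.~\cite{wolfe2014}, as used in Ref.~\cite{semkat2017}, is
\begin{equation}\label{eq:WJ}
C_\mathrm{WJ}=1.4\times10^{-14}\ \mathrm{cm^3\,K/ns}\;/\;T\,.
\end{equation}

The biexciton binding energy $E_b$ is not known. The review \cite{snoke2014} concludes that the state is either absent or bound by about 1~meV or less. It is assumed to be bound in Refs.~\cite{jang2006,wolfe2014} and found to be unbound in the approximate calculation of Ref.~\cite{cam2019}. We therefore keep $E_b>0$ as a parameter. Only Sec.~\ref{sec:unit} does not require a bound state.

\section{Model}

As in Ref.~\cite{semkat2017}, the excitons are structureless bosons. Each acoustic branch couples to them through
\begin{equation}\label{eq:H}
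H_\mathrm{X-Ph}=\sum_\mathbf{q}\sqrt{\frac{\hbar D^2q}{2\varrho v\Omega}}\,(b_\mathbf{q}+b^\dagger_{-\mathbf{q}})\sum_j e^{i\mathbf{q}\cdot\mathbf{r}_j}\,,
\end{equation}
with the crystal volume $\Omega$. We work to lowest order in $D$, so that the contributions of the branches add.

The contact interaction is replaced by a bounded potential $V(r)$ that vanishes for $r>R$. We assume that the pair has a finite scattering length $a$ and exactly one bound state, with energy $-E_b=-\hbar^2\kappa^2/m$. The exciton form factor, which we neglect, would change the rates by a relative amount of order $(\kappa a_X)^2$.

We write the bound state as $\phi=w(r)/(\sqrt{4\pi}\,r)$ and the zero-energy scattering state as $\psi_0=u(r)/r$. With $U=mV/\hbar^2$, the radial functions obey
\begin{equation}\label{eq:radial}
w''=(U+\kappa^2)\,w\,,\qquad u''=Uu\,,
\end{equation}
and vanish at the origin. We choose $w>0$ and $\int_0^\infty w^2dr=1$. For $r\ge R$ they coincide with
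\begin{equation}\label{eq:asym}
\bar w=Ne^{-\kappa r}\,,\qquad \bar u=r-a\,.
\end{equation}
By Sturm's oscillation theorem, $u$ has exactly one zero $r_0>0$. It is negative for $r<r_0$ and positive for $r>r_0$.

Equations (\ref{eq:radial}) give $(wu'-w'u)'=-\kappa^2wu$, and hence
\begin{equation}\label{eq:F}
F(r)\equiv\int_r^\infty wu\,dr'=\frac{wu'-w'u}{\kappa^2}\,.
\end{equation}
In particular $F(0)=0$, which is the orthogonality of the two states. The function $F$ rises up to $r_0$ and then falls to zero, so $F\ge0$ everywhere. The same identity holds for $\bar F$, formed from $\bar w$ and $\bar u$ continued to all $r>0$.

\section{Collision terms}

\subsection{Capture}

For two excitons, the sum over $j$ in Eq.~(\ref{eq:H}) equals a plane wave in the centre of mass times $2\cos(\mathbf{Q}\cdot\mathbf{r})$, where $\mathbf{Q}=\mathbf{q}/2$. Let $\mathbf{K}$ and $\mathbf{k}$ be the total and the relative wave vector of the pair. The symmetrisation of the initial state doubles the rate per pair, which compensates the factor $1/2$ in the number of pairs. The golden rule then gives
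\begin{align}\label{eq:golden}
C(\mathbf{K},\mathbf{k})={}&\frac{4\pi D^2}{\varrho v}\int\frac{d\mathbf{q}}{(2\pi)^3}\,q\,(1+f^\mathrm{Ph}_q)\,|M|^2\\
&\times\delta\Big(E_b+\frac{\hbar^2k^2}{m}-\hbar vq-\frac{\hbar^2(q^2-2\mathbf{K}\cdot\mathbf{q})}{4m}\Big),\nonumber
\end{align}
with the phonon occupation $f^\mathrm{Ph}_q$ and
\begin{equation}
M=\int d\mathbf{r}\;\phi(r)\cos(\mathbf{Q}\cdot\mathbf{r})\,\psi_\mathbf{k}(\mathbf{r})\,.
\end{equation}

We denote by $C$ the limit $\mathbf{K},\mathbf{k}\to0$ in a cold lattice. Energy conservation then reads $\epsilon=2y+y^2$, where
\begin{equation}
\epsilon=\frac{E_b}{mv^2}\,,\qquad y=\frac{\hbar Q}{mv}\,.
\end{equation}
The ratio $x=Q/\kappa$ lies between 0 and 1 and is given by
\begin{equation}\label{eq:x}
x^2=\frac{\sqrt{1+\epsilon}-1}{\sqrt{1+\epsilon}+1}\,.
\end{equation}
The delta function contributes a factor $1/[\hbar v(1+y)]$, with $1+y=(1+x^2)/(1-x^2)$. Thus
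\begin{equation}
C=\frac{16}{\pi}\,C_0\,\frac{Q^3|M|^2}{1+y}\,,\qquad C_0=\frac{D^2}{\hbar\varrho v^2}\,.
\end{equation}
The angular integration in $M$ turns the cosine into $j_0(Qr)=\sin(Qr)/(Qr)$. Using $F(0)=0$ we obtain $|M|^2=8\pi\mathcal{A}^2/\kappa^3$ and
\begin{align}
C&=128\,C_0\,x^3\,\frac{1-x^2}{1+x^2}\,\mathcal{A}^2\,,\label{eq:C}\\
\mathcal{A}&=\sqrt{\frac{\kappa^3}{2}}\int_0^\infty wu\,[1-j_0(Qr)]\,dr\,.\label{eq:A}
\end{align}
For a given $E_b$, the potential enters only through the number $\mathcal{A}$.

To separate the known exterior from the unknown interior, we define
\begin{equation}
c=\kappa a-1\,,\qquad d(r)=wu-\bar w\bar u\,.
\end{equation}
The function $d$ vanishes for $r>R$. Since $\bar F(0)=-Nc/\kappa^2$, orthogonality fixes its integral,
\begin{equation}\label{eq:d}
\int_0^Rd(r)\,dr=\frac{Nc}{\kappa^2}\,.
\end{equation}
The Laplace transforms of $j_0(Qr)$ and $rj_0(Qr)$ are $\arctan(x)/Q$ and $1/(\kappa^2+Q^2)$. They lead to the exact relation
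\begin{equation}\label{eq:split}
\mathcal{A}=\frac{N}{\sqrt{2\kappa}}\,(g-ch)+\sqrt{\frac{\kappa^3}{2}}\int_0^Rd(r)\,[1-j_0(Qr)]\,dr\,,
\end{equation}
where
\begin{equation}
g=\frac{\arctan x}{x}-\frac{1}{1+x^2}\,,\qquad h=1-\frac{\arctan x}{x}\,.
\end{equation}
From $h=x^2\int_0^1t^2dt/(1+x^2t^2)$ and $g+h=x^2/(1+x^2)$ one reads off that $h/x^2$ decreases with $x$ and $h/g$ increases. The values at $x=1$ therefore give
\begin{equation}\label{eq:gh}
0.214\,x^2\le h\le0.752\,g\,.
\end{equation}

\subsection{Estimation of the capture coefficient}

\subsubsection{Zero range}

For an interaction of zero range one has $a=1/\kappa$, $N^2=2\kappa$, and $d=0$. Hence $\mathcal{A}=g$, and the capture coefficient is
\begin{equation}\label{eq:zr}
C_\mathrm{zr}=128\,\frac{D^2}{\hbar\varrho v^2}\,x^3\,\frac{1-x^2}{1+x^2}\left[\frac{\arctan x}{x}-\frac{1}{1+x^2}\right]^2,
\end{equation}
with $x$ from Eq.~(\ref{eq:x}). The ratio $C_\mathrm{zr}/C_0$ depends only on $\epsilon$. It behaves as $\frac49\epsilon^{7/2}$ for small $\epsilon$ and as $10.4\,\epsilon^{-1/2}$ for large $\epsilon$. In between it has a broad maximum of 0.79 near $\epsilon=26$.

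In this limit the temperature dependence is also accessible. Inserting $\psi_\mathbf{k}=e^{i\mathbf{k}\cdot\mathbf{r}}-e^{ikr}/[(\kappa+ik)r]$ gives
\begin{equation}
\frac{M}{\sqrt{8\pi\kappa}}=\frac12\sum_\pm\frac{1}{\kappa^2+|\mathbf{k}\pm\mathbf{Q}|^2}-\frac{\arctan[Q/(\kappa-ik)]}{(\kappa+ik)\,Q}\,.
\end{equation}
Changing the sign of $k$ conjugates $M$, so $|M|^2$ has no term linear in $k/\kappa$. The root of the delta function in Eq.~(\ref{eq:golden}) depends smoothly on $k^2/\kappa^2$ and $\mathbf{K}/\kappa$, and terms linear in $\mathbf{K}$ vanish in the angular integration. The thermal average is therefore
\begin{equation}\label{eq:T}
C_\mathrm{zr}(T)=C_\mathrm{zr}\,\big[1+O(k_\mathrm{B}T/E_b)\big]\,,
\end{equation}
up to terms proportional to $f^\mathrm{Ph}_q$. For $E_b\ge0.4$~meV the phonons involved have energies above 0.15~meV. Their occupation is below $0.003$ in a lattice at 0.3~K.

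\subsubsection{Lower bound and range corrections}\label{sec:floor}

Consider any potential consisting of a repulsive core and an attractive well. By this we mean that $V\ge0$ for $r<r_c$ and $V\le0$ for $r>r_c$, where $r_c=0$ is allowed. Assume also $R\le a$, as is typical of a shallow bound state. We shall show that
\begin{equation}\label{eq:floor}
\begin{aligned}
C&\ge C_\mathrm{zr}&&\text{if }\kappa a\le1.45\,,\\
C&\le e^{2\kappa R}\,C_\mathrm{zr}&&\text{if in addition }\kappa R\le1\,.
\end{aligned}
\end{equation}
Equation (\ref{eq:zr}) is thus the smallest capture coefficient in this class at the given binding energy, and it is approached as $\kappa R\to0$. The inequality $F(R)\ge0$ is equivalent to $c\le\kappa R$, so both conditions are met if $\kappa R\le0.45$.

We first compare the wave functions with their asymptotic forms. Since $r_0=a\ge R$, we have $u\le0$ for $r\le R$. Integrating Eqs.~(\ref{eq:radial}) inwards gives
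\begin{align}
w-\bar w&=\frac1\kappa\int_r^R\sinh[\kappa(s-r)]\,U(s)w(s)\,ds\,,\nonumber\\
u-\bar u&=\int_r^R(s-r)\,U(s)u(s)\,ds\,.
\end{align}
In the well, $r\ge r_c$, this implies
\begin{equation}\label{eq:compare}
w\le\bar w\,,\qquad |u|\le|\bar u|\,.
\end{equation}
In the core, $w$ and $|u|$ are convex and vanish at the origin. They therefore increase with $r$, whereas $\bar w$ and $|\bar u|$ decrease. Hence (\ref{eq:compare}) holds for all $r\le R$. It follows that $d\ge0$, that $F\ge\bar F$, and by Eq.~(\ref{eq:d}) that $c\ge0$.

Next we bound $N$ from below. Equation (\ref{eq:F}), together with $F\ge\max(\bar F,0)$ and $w\le\bar w$, gives
\begin{equation}
\Big(\frac uw\Big)'=\frac{\kappa^2F}{w^2}\ge\frac{\kappa^2\bar F}{\bar w^2}=\Big(\frac{\bar u}{\bar w}\Big)'.
\end{equation}
The two ratios agree at $R$, so $|u|/w\ge|\bar u|/\bar w$ for $r<R$. Consequently
\begin{equation}
d=\bar w|\bar u|-w|u|\le\frac{|\bar u|}{\bar w}\,(\bar w^2-w^2)\le\frac{e^c}{\kappa N}\,(\bar w^2-w^2)\,,
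\end{equation}
where we used that $(a-r)e^{\kappa r}$ has the maximum $e^c/\kappa$. We integrate this inequality from 0 to $R$. The left side gives $Nc/\kappa^2$, and the integral of $\bar w^2-w^2$ is $N^2/2\kappa-1$. The result is
\begin{equation}\label{eq:N}
\frac{N^2}{2\kappa}\ge\frac{1}{1-2ce^{-c}}\,.
\end{equation}

The last term in Eq.~(\ref{eq:split}) is nonnegative. With (\ref{eq:gh}) and (\ref{eq:N}) we find, for $c\le1$, that $\mathcal{A}>0$ and
\begin{equation}\label{eq:floorc}
\frac{C}{C_\mathrm{zr}}=\frac{\mathcal{A}^2}{g^2}\ge\frac{(1-0.752\,c)^2}{1-2ce^{-c}}\,.
\end{equation}
The right side is at least one if $e^{-c}+0.282\,c\ge0.752$. The function $e^{-c}+0.282\,c$ decreases on $[0,0.45]$ and exceeds $0.76$ at $c=0.45$. This proves the first line of (\ref{eq:floor}).

For the second line we use $1-j_0(Qr)\le(x\kappa R)^2/6$, which is smaller than $h$ when $\kappa R\le1$. By Eq.~(\ref{eq:d}), the last term in Eq.~(\ref{eq:split}) is then at most $Nch/\sqrt{2\kappa}$, so that $\mathcal{A}\le Ng/\sqrt{2\kappa}$. Finally, $\int_R^\infty w^2dr\le1$ gives $N^2\le2\kappa e^{2\kappa R}$.

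\subsubsection{Upper bound}

An upper bound holds under weaker conditions. If $R\le a$, the potential may have any shape. If $R>a$, including $a<0$, we require only that $V\le0$ beyond the zero $r_0$ of $u$. We shall show that, for every binding energy,
\begin{equation}\label{eq:ceiling}
C\le22.5\,\frac{D^2}{\hbar\varrho v^2}\Big[(1+z)^2+\frac{z^3}{6}\Big]\,,
\end{equation}
where $z=\kappa\max(R-a,0)$.

The function $|wu|$ has the same integral $F(r_0)$ on either side of $r_0$. The integral in Eq.~(\ref{eq:A}) therefore equals $F(r_0)$ times a difference of two weighted averages of $j_0$. Since $-0.2173\le j_0\le1$,
\begin{equation}\label{eq:osc}
\mathcal{A}^2\le1.2173^2\;\frac{\kappa^3}{2}F(r_0)^2\,.
\end{equation}

If $R\le a$, then $r_0=a$ and $F(a)=w(a)/\kappa^2$. The norm of $w$ beyond $a$ is $w(a)^2/2\kappa\le1$, which gives $\kappa^3F(r_0)^2/2\le1$.

If $R>a$, then $u$ is concave beyond $r_0$. It lies below its tangent $r-a$ there, and so $r_0\ge a$. With $p_1=\int_{r_0}^Rw^2dr$ and $p_2=w(R)^2/2\kappa$ we obtain
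\begin{align}
F(r_0)&\le\int_{r_0}^Rw\,(r-a)\,dr+\frac{w(R)(1+z)}{\kappa^2}\nonumber\\
&\le\kappa^{-3/2}\Big[\sqrt{p_1z^3/3}+\sqrt{2p_2}\,(1+z)\Big]\,.
\end{align}
Since $p_1+p_2\le1$, the Cauchy--Schwarz inequality yields $\kappa^3F(r_0)^2/2\le(1+z)^2+z^3/6$.

The factor $x^3(1-x^2)/(1+x^2)$ in Eq.~(\ref{eq:C}) is largest at $x^2=(\sqrt{13}-2)/3$, where it is just below $0.11855$. Because $128\times0.11855\times1.2173^2<22.5$, the bound (\ref{eq:ceiling}) follows.

\subsubsection{Admixture of orthoexcitons}

Carrier exchange couples two paraexcitons to a closed channel of two orthoexcitons \cite{cam2019}. We include this in the zero-range limit through the standard two-channel model \cite{petrov2004}. The closed channel is a single compact state. Its amplitude is a constant $\lambda$ times the value of the open-channel radial function at the origin. We assign it the same coupling to phonons, since the deformation potentials of ortho- and paraexcitons differ by only 1\% (LA) and 5\% (TA) \cite{semkat2017}.

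Let $Z$ be the weight of the paraexciton pair in the biexciton. Then $N^2=2\kappa Z$ and $\lambda^2N^2=1-Z$. Orthogonality reads $N(1-\kappa a)/\kappa^2-\lambda^2Na=0$, which gives Weinberg's relation $\kappa a=2Z/(1+Z)$ \cite{weinberg1965}. The compact state does not contribute to $\mathcal{A}$, because $1-j_0$ vanishes at the origin. Equation (\ref{eq:split}) thus becomes
\begin{equation}
\mathcal{A}=\sqrt Z\,\Big(g+\frac{1-Z}{1+Z}\,h\Big)\,.
\end{equation}
From $0<h<g$ and $4Z\le(1+Z)^2$ we conclude
\begin{equation}\label{eq:Z}
Z\,C_\mathrm{zr}\le C\le C_\mathrm{zr}\,.
\end{equation}

\subsection{Rate equations}\label{sec:rate}

For $k_\mathrm{B}T\ll E_b$ the coefficient does not depend on the momenta. Let $\tilde n$ and $n_c$ be the densities of thermal and condensed paraexcitons. With the usual Bose correlation factors \cite{kagan1985}, the event rate is $C(\tilde n^2+2\tilde nn_c+n_c^2/2)$. The collision terms for the thermal distribution $f_\mathbf{k}$ and the condensate are
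\begin{align}\label{eq:rate}
\partial_tf_\mathbf{k}\big|_\mathrm{Cap}&=-2C\,(\tilde n+n_c)\,f_\mathbf{k}\,,\nonumber\\
\partial_tn_c\big|_\mathrm{Cap}&=-C\,(n_c+2\tilde n)\,n_c\,.
\end{align}

The inverse process is negligible. By the law of mass action, phonons dissociate a biexciton at the rate
\begin{equation}
\gamma=C\Big(\frac{k_T}{2\sqrt\pi}\Big)^3e^{-E_b/k_\mathrm{B}T}\,,\qquad k_T=\frac{\sqrt{mk_\mathrm{B}T}}{\hbar}\,.
\end{equation}
For $E_b\ge0.4$~meV, $T\le0.5$~K, and the coefficients found below, $\gamma<10^{-6}$~ns$^{-1}$. This is far below even the inverse paraexciton lifetime, $1/650$~ns$^{-1}$. The loss coefficient therefore does not depend on the Auger matrix element of the biexciton.

As in Ref.~\cite{semkat2017}, we take the biexciton to decay promptly into one hot electron-hole pair. For $n_c=0$, the para-para terms of the hydrodynamic equations are then exactly the Auger terms of that work, with $A_\mathrm{PP}$ replaced by $C$.

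\section{Results}

\subsection{Capture coefficient}

The scale $C_0=D^2/\hbar\varrho v^2$ contains only material constants. Its values are
\begin{align}
C_0^\mathrm{LA}&=5.55\times10^{-18}\ \mathrm{cm^3/ns}\,,\nonumber\\
C_0^\mathrm{TA}&=1.30\times10^{-18}\ \mathrm{cm^3/ns}\,,
\end{align}
while $mv^2=0.299$~meV (LA) and $0.0250$~meV (TA). Table~\ref{tab} lists the values of Eq.~(\ref{eq:zr}). The sum of both branches changes by only a factor of about three while $E_b$ changes by a factor of 34. The corresponding imaginary part of the scattering length, $mC/8\pi\hbar<0.005$~nm, is much smaller than $a$. This supports the use of the golden rule.

\begin{table}
\caption{Zero-range capture coefficient (\ref{eq:zr}) in units of $10^{-18}$~cm$^3$/ns. In the last row $1/\kappa$ equals the scattering length $2.1\,a_X$ \cite{shumway2001} used in Ref.~\cite{semkat2017}.}
\label{tab}
\begin{ruledtabular}
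\begin{tabular}{ccccc}
$E_b$ (meV)&$1/\kappa$ (nm)&LA&TA&sum\\
\hline
0.4&8.6&0.55&1.00&1.5\\
0.6&7.0&1.03&1.03&2.1\\
1.0&5.4&1.88&1.01&2.9\\
3.0&3.1&3.80&0.81&4.6\\
7.0&2.0&4.40&0.62&5.0\\
13.6&1.5&4.24&0.48&4.7
\end{tabular}
\end{ruledtabular}
\end{table}

The first rows are controlled by (\ref{eq:floor}). For example, every potential of Sec.~\ref{sec:floor} with $E_b=0.6$~meV and $R\le3a_X$ gives a coefficient between $2.0$ and $3.8\times10^{-18}$~cm$^3$/ns. In the last two rows $1/\kappa$ is comparable to the expected range of the interaction. These entries are estimates, and they are lower bounds only if the conditions of (\ref{eq:floor}) hold.

Summed over both branches, the upper bound (\ref{eq:ceiling}) is $1.6\times10^{-16}$~cm$^3$/ns for $R\le a$. For $a=2.1\,a_X$, $R=5a_X$, and $E_b\le13.6$~meV it remains below $10^{-15}$~cm$^3$/ns. By comparison, Eq.~(\ref{eq:WJ}) gives $4.7\times10^{-14}$~cm$^3$/ns at 0.3~K and diverges as $T\to0$.

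\subsection{Two-body loss mechanism}\label{sec:unit}

One might hope to recover Eq.~(\ref{eq:WJ}) from resonances, from multiphonon processes, or from the internal structure of the excitons. To exclude this we now drop the model used so far. We assume only that the pair moves freely for $r>R$ and that every process removing it takes place at $r\le R$. For a Maxwellian gas with $k_TR\le1$ we shall show
\begin{equation}\label{eq:unit}
C(T)\le C_u\,\big[1+19\,(k_TR)^3\big]\,,\qquad C_u=\frac{4\sqrt\pi\,\hbar}{m\,k_T}\,.
\end{equation}
Here $C_u$ is the familiar $s$-wave unitarity limit. The second term covers all higher partial waves, including any resonances in them.

We fix the total momentum and the initial state of the lattice, and average over both at the end. Let $P_{l\mu}(k)\le1$ be the probability that the incoming partial wave $(l,\mu)$ is lost. Only even $l$ occur. The loss cross section averaged over directions is $(2\pi/k^2)\sum P_{l\mu}$, and the relative velocity is $2\hbar k/m$. The thermal average is thus
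\begin{equation}\label{eq:avg}
C(T)=\frac{C_u}{k_T^2}\sum_{l,\mu}\int_0^\infty d(k^2)\,e^{-k^2/k_T^2}P_{l\mu}(k)\,.
\end{equation}
The term $l=0$ is at most $C_u$.

For $l\ge2$ we use completeness, in the spirit of the sum rules of Teichmann and Wigner \cite{teichmann1952}. Consider the stationary states whose only outgoing wave is in a loss channel $\nu$, normalised to $\delta_{\nu\nu'}\delta(k^2-k'^2)$. For $r>R$ their two-exciton part is purely incoming. Up to a phase, its $(l,\mu)$ radial component is $S_{\nu,l\mu}^*H_l(kr)/(2\sqrt{\pi k})$. Here $H_l(s)=s\,h_l^{(2)}(s)$ is a Riccati--Hankel function, and the $S$-matrix elements satisfy $\sum_\nu|S_{\nu,l\mu}|^2=P_{l\mu}$.

We project these states onto the radial function that equals $r^{-l}$ for $r>R$ and vanishes for $r<R$. Its squared norm is $R^{1-2l}/(2l-1)$, and
\begin{equation}
\int_R^\infty r^{-l}H_l(kr)\,dr=\frac{H_{l-1}(kR)}{kR^l}\,.
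\end{equation}
Bessel's inequality therefore gives
\begin{equation}
\int_0^\infty d(k^2)\,P_{l\mu}(k)\,\frac{|H_{l-1}(kR)|^2}{4\pi k^3}\le\frac{R}{2l-1}\,.
\end{equation}
The function $|H_{l-1}(s)|^2$ is a finite sum of positive terms, one of which is $[(2l-3)!!]^2s^{2-2l}$ \cite{abramowitz}. Keeping only this term,
\begin{equation}
\int_0^\infty d(k^2)\,\frac{P_{l\mu}(k)}{k^{2l+1}}\le\frac{4\pi R^{2l-1}}{(2l-1)[(2l-3)!!]^2}\,.
\end{equation}
The maximum of $k^{2l+1}e^{-k^2/k_T^2}$ is $k_T^{2l+1}[(2l+1)/2e]^{l+1/2}$. Hence the $2l+1$ waves of order $l$ contribute at most $C_ub_l\,(k_TR)^{2l-1}$ to Eq.~(\ref{eq:avg}), where
\begin{equation}
b_l=\frac{4\pi(2l+1)}{(2l-1)[(2l-3)!!]^2}\Big(\frac{2l+1}{2e}\Big)^{l+1/2}.
\end{equation}
One finds $b_2<17$. Using $(1+2/t)^t<e^2$ with $t=l+1/2$ gives
\begin{equation}
\frac{b_{l+2}}{b_l}<\frac{(2l+5)^2}{4(4l^2-1)^2}\le0.09\,.
\end{equation}
The sum over even $l\ge2$ is therefore below $19\,(k_TR)^3$, which proves (\ref{eq:unit}).

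For paraexcitons, with $T$ in K, we have $k_T=0.0542\sqrt T$~nm$^{-1}$ and $C_u=5.82\times10^{-15}\,T^{-1/2}$~cm$^3$/ns. Thus
\begin{equation}
C_\mathrm{WJ}/C_u=2.4/\sqrt T\,.
\end{equation}
If $R\le5a_X$, Eq.~(\ref{eq:WJ}) violates the bound (\ref{eq:unit}) at all temperatures up to 2.4~K. At 0.3~K it would require a reaction radius of about 19~nm, or 27 Bohr radii. Capture into a very shallow biexciton does extend that far, but its rate is given by Eq.~(\ref{eq:zr}) and is four orders of magnitude too small. These statements concern the use of Eq.~(\ref{eq:WJ}) at low temperatures. They do not question it as a fit to data at higher ones.

\subsection{Comparison with experiments}

All sums in Table~\ref{tab} lie within a factor of 2.5 of the measured value (\ref{eq:exp}), although no loss data enter the calculation. The microscopic Auger estimate of Ref.~\cite{semkat2017}, $8.62\times10^{-20}$~cm$^3$/ns, is a factor of 23 below that value. It also refers to the recombination of an orthoexciton in an unstrained crystal.

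This changes the interpretation of the comparison made in Ref.~\cite{semkat2017}. The model called biexciton formation there used a coefficient that (\ref{eq:unit}) excludes at the temperatures of the experiments. According to Sec.~\ref{sec:rate}, the correct capture term has the same form as the Auger term that agreed with the data, and Table~\ref{tab} shows that it has about the same size. That agreement therefore does not favour Auger decay over biexciton formation.

We do not infer a binding energy from this comparison. The dependence on $E_b$ is too weak, and a shallow state is also populated by three-body recombination. The event rate of the latter is at most about $67\,\hbar a^4n^3/m$ \cite{braaten2006}. It can compete with capture above $3\times10^{14}$~cm$^{-3}$ for $E_b=0.6$~meV, but only above $3\times10^{17}$~cm$^{-3}$ for $E_b=13.6$~meV. Moreover, Eq.~(\ref{eq:zr}) does not explain the coefficients of order $10^{-16}$~cm$^3$/ns reported for unstrained crystals \cite{yoshioka2010}.

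\subsection{Biexciton formation and BEC}

For their trap and pumping scheme, and a bath at 37~mK, Semkat \emph{et al.} report that BEC is out of reach at practicable laser powers once the loss coefficient exceeds about $5\times10^{-19}$~cm$^3$/ns \cite{semkat2017}. We take this numerical result as given. By Sec.~\ref{sec:rate} it also applies to $C$.

LA phonons alone exceed this value. The function $g$ increases on $0<x<1$, so Eq.~(\ref{eq:zr}) grows with $E_b$ at least up to $x^2=(\sqrt{13}-2)/3$, i.e., $E_b\approx3$~meV. From there up to 18.9~meV the product $x^3g^2$ keeps growing, while $(1-x^2)/(1+x^2)$ falls by less than a factor of 2.5. With Table~\ref{tab} and (\ref{eq:floor}), every potential of Sec.~\ref{sec:floor} with $\kappa a\le1.45$ therefore obeys
\begin{equation}\label{eq:BEC}
C>5\times10^{-19}\ \mathrm{cm^3/ns}
\end{equation}
throughout the range $0.4~\mathrm{meV}\le E_b\le18.9~\mathrm{meV}$. This holds for any strength of the stress induced TA coupling. With the TA contribution of Table~\ref{tab} included, (\ref{eq:Z}) gives the same conclusion for the listed energies whenever $Z\ge1/3$.

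In that setup, such a biexciton would thus keep the loss above the critical value even if free excitons had no Auger decay at all.

\section{Conclusion and Outlook}

We have replaced the empirical biexciton capture coefficient by a microscopic one. It is finite at low temperature, and its scale is $D^2/\hbar\varrho v^2$. The closed form (\ref{eq:zr}) is exact at zero range and is the sharp lower bound for the core-and-well potentials specified in (\ref{eq:floor}). The upper bound (\ref{eq:ceiling}) applies to a much wider class. Over a broad range of binding energies the result has the size of the loss measured in traps and exceeds the critical coefficient for BEC.

The $1/T$ coefficient is excluded in the ultracold regime for every short-range mechanism, whether or not the biexciton is bound. All other results require a bound state, and we have not shown that one exists in Cu$_2$O. A four-particle calculation including electron-hole exchange and stress could settle this. Experimentally, capture would reveal itself by nearly monochromatic phonons of energy $2mv^2(\sqrt{1+\epsilon}-1)$, which would also determine $E_b$.

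\end{document}
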